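\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{A short proof of Fu's bound for isogenous fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider two families of elliptic curves over the projective line over a number field, with non-isogenous generic fibers. Fu showed that the number of parameters of height at most $B$ with isogenous fibers is $O((\log B)^6)$, with explicit dependence on the family. We give a short elementary proof of this theorem and of its uniform version, with somewhat better bounds. The proof uses no covers, monodromy, point-counting theorems for curves, or transcendence theory. A Frobenius congruence at one small prime bounds the degree of the isogeny, and it then remains to count roots of polynomials in one variable.
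\end{abstract}

\maketitle

\section{Introduction}

A property of the generic fiber of a family usually persists at most rational specializations, and one would like to count the exceptions by height. Hilbert's irreducibility theorem is the classical example. For Jacobians of the curves $y^2=f(x)(x-t)$, Ellenberg, Elsholtz, Hall and Kowalski \cite{EEHK09} used a sieve to bound the number of geometrically non-simple fibers of height at most $B$ by a power of $\log B$. Fu \cite{Fu23} obtained bounds of this shape, uniform in the family, for isogenies between two elliptic curves. The purpose of this paper is to give a simpler proof of Fu's results.

Let $K$ be a number field of degree $d_K$. Let $(E_t,E'_t)$ be a family of pairs of elliptic curves parametrized by $C=\P^1_K$, with invariants $j,j'\in K(t)$. Parameters with a degenerate fiber are always left out. Consider the map
$$\iota=(jj':j:j':1)=(f_0:f_1:f_2:f_3)\colon C\longrightarrow\P^3,$$
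where the $f_i\in K[t]$ have no common factor. Let $d=\max_i\deg f_i=\deg\iota^*\mathcal O(1)$, and let $H(\iota)$ be the projective height of the coefficients of the $f_i$ (see \S2.1 for the other natural convention). We write $H$ for the absolute multiplicative height and $h=\log H$. The symbol $\lesssim_K$ denotes an inequality up to a factor depending only on $K$.

\begin{thm}[{\cite[Theorem 1.1]{Fu23}}]\label{main}
Suppose that the two generic fibers are not isogenous over $\overline{K(t)}$. Let
$$S(B)=\{t\in C(K)\mid H(t)\le B,\ E_t\text{ and }E'_t\text{ are isogenous over }\overline\Q\}.$$
Then for every $B\ge3$,
$$|S(B)|\lesssim_K d^4\log(d+1)^4(\log H(\iota)+\log B)^6.$$
\end{thm}

The proof gives the sharper bound \eqref{sharp}, which is $O((\log B\log\log B)^4)$ for a fixed family. If the height is measured in $\P^3$, then $H(\iota)$ disappears.

\begin{thm}\label{uniform}
Under the same hypothesis, let
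$$S'(B)=\{t\in C(K)\mid H(\iota(t))\le B,\ E_t\text{ and }E'_t\text{ are isogenous over }\overline\Q\}.$$
Then for every $B\ge3$,
$$|S'(B)|\lesssim_K d\,(\log B\log\log B)^4.$$
\end{thm}

This implies the bound $d^4(\log B)^6$ of \cite[Theorem 1.3]{Fu23}.

Fu lifts the exceptional parameters to covers of $C$ with level structure. Among other inputs, her proof uses Faltings' isogeny theorem, the theorem of Bakker and Tsimerman on torsion local systems, and the bound of Paredes and Sasyk for rational points on curves. We instead show directly that isogenous curves over $K$ of logarithmic height at most $U$ are linked by an isogeny of degree $n\lesssim_K(U\log U)^2$ (Proposition \ref{degree}). Each exceptional $t$ is then a root of one of the corresponding modular equations $\Phi_n(j(t),j'(t))=0$. Beyond textbook material we use three classical facts: the size of the coefficients of $\Phi_n$, the description of isogenies between Tate curves, and, as Fu does, the finiteness of the set of CM invariants in $K$.

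\subsection*{Relations with Isogeny Estimates}
The statement of Proposition \ref{degree} is not new. By transcendence methods, Masser and W\"ustholz \cite{MW90} proved $n\lesssim_KU^4$, and Pellarin \cite{Pel01} and Gaudron and R\'emond \cite[Th\'eor\`eme 1.4]{GR14} proved $n\lesssim_KU^2$. We do not use these results. Isogeny estimates have also been combined with the degree of $\Phi_n$ to count isogenous fibers, for instance by Fugleberg and Walji \cite[proof of Lemma 3.5]{FW21}, and we deduce Theorem \ref{uniform} in that way. For Theorem \ref{main} that argument gives $d^5$ in place of $d^4$. We save the factor $d$ by bounding the sum of the heights of the roots rather than their number.

\subsection*{Torsion points and Frobenius}
Xie and Yang \cite{XY26} recently reproved Faltings' isogeny theorem. They show by equidistribution that if a Galois-stable $\ell$-divisible group of torsion points reduces into a subvariety of the special fiber, then so does its Zariski closure. Yap \cite{Yap26} used this idea to reprove the finiteness of isogeny classes. He notes that Looper's Arakelov--Green functions can replace equidistribution, and asks whether the method can give bounds of Masser--W\"ustholz type. Our proof of Proposition \ref{degree} is a quantitative form of the idea of Xie and Yang, for elliptic curves and the graph of Frobenius. It rests on one explicit determinant, in the spirit of Dobrowolski's congruence \cite{Dob79} and of the $p$-adic determinant method \cite{HB02}. Lemma \ref{zero} is a simple zero estimate of the kind found in \cite{Phi86}.

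\vspace{1em}
\noindent\textbf{Organization of the paper.} Standard facts are collected in \S2. In \S3, we attach to a Galois-stable cyclic subgroup of $E$ a curve of small degree in $E\times E$. In \S4, this curve is used to bound the degree of an isogeny. Theorems \ref{main} and \ref{uniform} are proved in \S5.

\section{Preliminaries}

This section records what we need about heights, modular polynomials, Tate curves and torsion points.

\vspace{1em}
\noindent 2.1. \textbf{Heights of points and polynomials.} For a place $v$ of $K$ and $f\in K[t]$, let $\|f\|_v$ be the maximum of the $v$-adic absolute values of the coefficients if $v$ is finite, and their sum if $v$ is infinite. These norms are submultiplicative. For a nonzero tuple of polynomials put
$$h_1(g_0,\dots,g_r)=\sum_v\frac{[K_v:\Q_v]}{d_K}\log\max_i\|g_i\|_v .$$
The height of $\iota$ enters only through the inequality
\begin{equation}\label{w}
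w:=h_1(f_0,\dots,f_3)\le2\log H(\iota)+2\log(d+1).
\end{equation}
Because of the factors $2$, this also holds if $H(\iota)$ is defined by the coefficients of the numerators and denominators of $j$ and $j'$. So the proof covers both conventions. Comparing place by place, we have for $t\in K$
\begin{equation}\label{hiota}
h(j(t))+h(j'(t))=h(\iota(t))\le w+d\,h(t).
\end{equation}

Let $F\in K[t]$ be nonzero, with leading coefficient $c$ and distinct roots $t_1,\dots,t_r$ in $K$. Then $|c|_v\prod_i\max(1,|t_i|_v)\le\|F\|_v$, by Gauss's lemma at finite places and by Jensen's formula at infinite places. The product formula gives
\begin{equation}\label{roots}
h(t_1)+\dots+h(t_r)\le h_1(F).
\end{equation}
Finally, the minimal polynomial over $\Z$ of $t\in K$ has coefficients of absolute value at most $(2H(t))^{d_K}$. Hence, with $\epsilon=1/(d_K(d_K+1))$,
\begin{equation}\label{northcott}
|\{t\in K\mid h(t)\le\epsilon\log U\}|\lesssim_KU\qquad(U\ge1).
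\end{equation}

\vspace{1em}
\noindent 2.2. \textbf{Modular polynomials.} Over an algebraically closed field of characteristic $0$, two elliptic curves are linked by a cyclic isogeny of degree $n$ exactly when the modular polynomial $\Phi_n\in\Z[X,Y]$ vanishes at their invariants. Its degree in each variable is $\psi(n)=n\prod_{\ell\mid n}(1+1/\ell)$, the product being over primes. Since $\psi(n)\le\sum_{m\mid n}m$, we have $\sum_{n\le N}\psi(n)\le N^2$. By Cohen \cite{Coh84}, the sum of the absolute values of the coefficients of $\Phi_n$ is at most $(2n)^{c_0\psi(n)}$, with $c_0$ an absolute constant.

\vspace{1em}
\noindent 2.3. \textbf{Tate curves.} Let $\ord$ be the valuation on $\overline\Q_p$ with $\ord p=1$. An elliptic curve over $\Q_p$ with $\ord j<0$ is isomorphic over $\overline\Q_p$ to a Tate curve $\mathbb G_m/q^\Z$, where $q\in\Q_p$ and $\ord q=-\ord j$. Tate curves with parameters $q,q'$ are isogenous if and only if $q^r=(q')^{r'}$ for some positive integers $r,r'$. Every such relation gives an isogeny $z\mapsto z^r$ of degree $rr'$. See \cite{Tat95}.

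\vspace{1em}
\noindent 2.4. \textbf{Torsion points.} Consider an elliptic curve
\begin{equation}\label{model}
E\colon y^2=x^3+ax+b,\qquad a,b\in\mathcal O_K,
\end{equation}
and let $T\ge1$ be such that $|a|\le T^4$ and $|b|\le T^6$ in every complex embedding.

\begin{lem}\label{torsion}
Let $P,R\in E[n]$ be nonzero, with $P\ne\pm R$. Then
$$s(P,R):=\frac{2n\,y(R)}{x(P)-x(R)}$$
is an algebraic integer, and all its conjugates have absolute value at most $7n^2T$.
\end{lem}

\begin{proof}
Let $Q\in E[n]$ be nonzero. The square of the $n$-th division polynomial lies in $\mathcal O_K[x]$ and has leading coefficient $n^2$ \cite[Exercise 3.7]{Sil09}, so $n^2x(Q)$ is integral.

We claim that $|x(Q)|\le4n^2T^2$ in every complex embedding. After rescaling we may assume $|a|,|b|\le1=T$. The expansion $x=\wp(z)=z^{-2}+\sum_{k\ge2}c_kz^{2k-2}$ has
$$c_2=-\frac a5,\qquad c_3=-\frac b7,\qquad c_k=\frac{3}{(2k+1)(k-3)}\sum_{i=2}^{k-2}c_ic_{k-i}\quad(k\ge4).$$
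Thus all $|c_k|\le1$, and every nonzero period has absolute value at least $1$. For $|x|\ge2$ we have $|2y|\ge|x|^{3/2}$. If $|x(Q)|\ge2$, integrating $dx/2y$ along the outward ray from $x(Q)$ therefore gives an elliptic logarithm $z$ of $Q$ with $|z|\le2|x(Q)|^{-1/2}$. As $nz$ is a nonzero period, the claim follows.

By the addition law, the slopes $m_\pm=(y(P)\pm y(R))/(x(P)-x(R))$ satisfy
$$m_\pm^2=x(P)+x(R)+x(P\mp R).$$
So $nm_\pm$ is integral, with conjugates of absolute value at most $\sqrt{12}\,n^2T$. Now use $s(P,R)=nm_+-nm_-$.
\end{proof}

\section{Construct an Auxiliary Curve}

In this section, $E$ is given by \eqref{model}, and $G\subset E(\overline K)$ is a cyclic subgroup of order $n\ge2$ that is stable under $\Gal(\overline K/K)$. We suppose given a prime $p\nmid6n$ and an embedding $K\subset\Q_p$ with $j(E)\in\Z_p$, and we extend it to $\overline K\subset\overline\Q_p$. The goal is Lemma \ref{curve}, which places much of the graph of Frobenius on $G$ on a curve of small degree.

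Put $\varpi=p^{1/12}$, and let $u$ be the power of $\varpi$ with $\ord u=\min(\frac14\ord a,\frac16\ord b)\ge0$. In the coordinates $X=x/u^2$, $Y=y/u^3$, the two coefficients of $E$ are integral and one of them is a unit. Since $j(E)$ is integral and $p\ge5$, the discriminant is a unit too. So $E$ has good reduction $\tilde E$ over $\Q_p(\varpi)$, whose residue field is $\F_p$.

As $p\nmid n$, reduction is injective on $G$, and the points of $G$ are defined over an unramified extension of $\Q_p(\varpi)$ \cite[VII.3.1, VII.4.1]{Sil09}. The Frobenius automorphism of this extension acts on $G$ as multiplication by an integer $\lambda$ prime to $n$. If $\pi$ is the Frobenius endomorphism of $\tilde E$, of degree $p$, then
\begin{equation}\label{frob}
\lambda\tilde P=\pi\tilde P\quad\text{and}\quad X(\lambda P)\equiv X(P)^p\pmod\varpi\qquad\text{for all nonzero }P\in G.
\end{equation}
Define the group
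$$\Gamma=\{(P,\lambda P)\mid P\in G\}\subset E\times E.$$
Curves in $E\times E$ are taken over $\overline K$ and may be reducible. The \textit{degree} of a curve is its intersection number with $E\times\{0\}+\{0\}\times E$.

\begin{lem}\label{curve}
Let $k=\lceil336\,d_K\log(nT)\rceil$. If $n\ge10pk$, then some curve of degree at most $8pk$ contains at least $n/2$ points of $\Gamma$.
\end{lem}

\begin{proof}
Put $D=2pk$, so that $n\ge5D\ge50$. Choose $R_1,\dots,R_D\in G\setminus E[2]$ with distinct $x$-coordinates. The set $G'=G\setminus\{0,\pm R_1,\dots,\pm R_D\}$ has at least $n/2$ elements. Form the matrix with entries
$$s(P,R_i)\,s(\lambda P,\lambda R_l),$$
with a row for each $P\in G'$ and a column for each of the $D^2$ pairs $(i,l)$. We show that its columns are linearly dependent. This is clear if there are fewer than $D^2$ rows, so let $\delta$ be a minor of size $D^2$. By Lemma \ref{torsion} and Hadamard's inequality, $\delta$ is an algebraic integer whose conjugates have absolute value at most
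\begin{equation}\label{upper}
(49n^4T^2D)^{D^2}\le(nT)^{7D^2}.
\end{equation}

Next we bound $\ord\delta$ from below. We have $s(P,R_i)=2nuY(R_i)/(X(P)-X(R_i))$. The numerator is integral, and the denominator is a unit because reduction is injective on $G$. The same holds for $s(\lambda P,\lambda R_l)$. Write $\xi=X(P)$ and $\eta=X(\lambda P)$, and multiply row $P$ by the unit $\prod_i(\xi-X(R_i))(\eta-X(\lambda R_i))$. Each column now consists of the values of a polynomial in $\xi,\eta$ with integral coefficients and degree less than $D$ in each variable. Such polynomials form a free module of rank $D^2$ over the valuation ring of $\overline\Q_p$. So $\delta$ is divisible by the determinant of the values of any basis of this module.

Start with the monomial basis, and make the replacement
$$\xi^\alpha\eta^\beta\ \longmapsto\ \xi^{\alpha-pk}\eta^\beta(\xi^p-\eta)^k\qquad(pk\le\alpha<D,\quad0\le\beta<D-k).$$
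This only adds monomials of lower degree in $\xi$, so the result is again a basis. At least $D^2/4$ monomials have been replaced, and by \eqref{frob} all values of the new polynomials are divisible by $\varpi^k$. Hence
\begin{equation}\label{lower}
\ord\delta\ge kD^2/48.
\end{equation}

An element $\sigma\in\Gal(\overline K/K)$ preserves $G$ and commutes with multiplication by $\lambda$. So $\sigma\delta$ is a determinant of the same kind, built from the points $\sigma P$ and $\sigma R_i$, and it also satisfies \eqref{lower}. Thus at least a fraction $1/d_K$ of the conjugates of $\delta$ over $\Q$ satisfy \eqref{lower}, and the others are integral. If $\delta\ne0$, its norm is a nonzero rational integer, and \eqref{upper} gives
$$p^{kD^2/(48d_K)}\le(nT)^{7D^2}.$$
Since $\log p>1$, this contradicts the choice of $k$. So $\delta=0$, and the columns are dependent.

The numbers $y(R_i)$ and $y(\lambda R_l)$ are nonzero. We therefore have $c_{il}\in\overline K$, not all zero, such that
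$$\sum_{i,l}\frac{c_{il}}{(x_1-x(R_i))(x_2-x(\lambda R_l))}$$
vanishes at $(x_1,x_2)=(x(P),x(\lambda P))$ for all $P\in G'$. By uniqueness of partial fractions, clearing denominators gives a nonzero polynomial of degree less than $D$ in each variable. Since $x$ has degree $2$ on $E$, its zero divisor on $E\times E$ has degree at most $4D=8pk$.
\end{proof}

\section{Bound for the Degree of an Isogeny}

We now show that, without complex multiplication, the curve of Lemma \ref{curve} can exist only when $n$ is small. This leads to Proposition \ref{degree}.

\begin{lem}\label{zero}
In the setting of \S3, suppose that $E$ has no complex multiplication. If a curve of degree at most $e$, where $e\ge2p$, contains at least $n/2$ points of $\Gamma$, then $n\le4e^2$.
\end{lem}

\begin{proof}
Some irreducible component $Z$, of degree $e_0\le e$, meets $\Gamma$ in a set $A$ with
\begin{equation}\label{A}
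|A|\ge ne_0/(2e).
\end{equation}
If $Z$ has bidegree $(e_1,e_2)$, the Hodge index theorem gives $Z\cdot Z\le2e_1e_2\le e_0^2/2$ \cite[Exercise V.1.9]{Har77}. So a translate of $Z$ other than $Z$ meets it in at most $e_0^2/2$ points.

Let $\Sigma$ be the stabilizer of $Z$ in $\Gamma$. We claim that $|\Sigma|\le ee_0$. Suppose first that $Z-z\ne Z-z'$ for some $z,z'\in Z$. Both translates contain $\Sigma$, so $|\Sigma|\le e_0^2/2$. Otherwise $Z-z$ is independent of $z\in Z$. It is then closed under subtraction, so it is an elliptic curve containing $\Sigma$. As $\operatorname{End}(E)=\Z$, it equals $\{(\alpha Q,\beta Q)\mid Q\in E\}$ for some coprime integers $\alpha,\beta$, and $e_0=\alpha^2+\beta^2$. If $(P,\lambda P)\in\Sigma$, then $\beta P=\alpha\lambda P$, so $\tilde P\in\ker(\beta-\alpha\pi)$ by \eqref{frob}. The endomorphism $\beta-\alpha\pi$ is nonzero, because $\beta^2\ne p\alpha^2$. Since the degree is a positive quadratic form,
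$$|\Sigma|\le\deg(\beta-\alpha\pi)\le2(\beta^2+p\alpha^2)\le2pe_0\le ee_0.$$
This proves the claim.

Counting pairs of points of $A$ by their difference, we obtain
$$|A|^2=\sum_{\gamma\in\Gamma}|A\cap(A+\gamma)|\le ee_0|A|+ne_0^2/2.$$
So $|A|\le2ee_0$ or $|A|^2\le ne_0^2$. In both cases \eqref{A} gives $n\le4e^2$.
\end{proof}

\begin{prop}\label{degree}
Let $E,E'$ be elliptic curves over $K$ that are isogenous over $\overline\Q$. Suppose that $h(j(E))$ and $h(j(E'))$ are at most $U$, where $U\ge2$. Then they are linked over $\overline\Q$ by a cyclic isogeny of degree $n\lesssim_K(U\log U)^2$.
\end{prop}

\begin{proof}
Let $\phi\colon E\to E'$ be an isogeny over $\overline\Q$ of least degree $n$. By minimality its kernel $G$ is cyclic. We may assume $n\ge2$. The field $K$ contains only finitely many CM invariants, since class numbers of imaginary quadratic orders tend to infinity. So $n\lesssim_K1$ in the CM case, and we assume that $E$ has no complex multiplication.

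By the prime ideal theorem, the product of the primes $p\le z$ for which $K$ embeds in $\Q_p$ exceeds $\exp(z/(2d_K))$ once $z$ is large in terms of $K$. We can therefore fix an embedding $K\subset\Q_p$ with
$$p\nmid6n,\qquad p\lesssim_K\log n.$$

\noindent\textbf{Case 1: $j(E)\in\Z_p$.} Write $J=j(E)$, so $J\ne0,1728$, and let $m$ be the leading coefficient of its minimal polynomial over $\Z$. Both $m$ and the conjugates of $J$ have absolute value at most $\exp(d_KU)$. Replacing $E$ by a twist, we may use the model \eqref{model} with
$$a=3m^4J(1728-J),\qquad b=2m^6J(1728-J)^2,\qquad\log T\lesssim_KU.$$
The only isogenies $E\to E'$ of degree $n$ are $\pm\phi$, so $G$ is Galois-stable. With $k$ as in Lemma \ref{curve}, either $n<10pk$, or Lemmas \ref{curve} and \ref{zero} give $n\le4(8pk)^2$. Hence $\sqrt n\lesssim_Kp(U+\log n)$.

\vspace{0.5em}
\noindent\textbf{Case 2: $j(E)\notin\Z_p$.} Potential good reduction is invariant under isogeny, so $j(E')\notin\Z_p$ as well. Let $q,q'$ be the Tate parameters. Their valuations are at most $d_KU$. By \S2.3, the number $q^{\ord q'}/(q')^{\ord q}$ is a root of unity. It lies in $\Q_p$, so its order divides $p-1$. By \S2.3 again, there is an isogeny of degree $(p-1)^2\ord q\,\ord q'$, which is automatically defined over $\overline\Q$. Hence $\sqrt n\le pd_KU$.

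\vspace{0.5em}
In both cases $\sqrt n\lesssim_K(U+\log n)\log n$. This gives first $n^{1/4}\lesssim_KU$, hence $\log n\lesssim_K\log U$, and then $\sqrt n\lesssim_KU\log U$.
\end{proof}

\section{Proof of the Main Theorems}

If $d=0$, then $j$ and $j'$ are constant, and $S(B)$ and $S'(B)$ are empty. So we assume $d\ge1$, and we may discard the single point $t=\infty$. Put
$$F_n=f_3^{\psi(n)}\,\Phi_n(j,j').$$
This is nonzero because the generic fibers are not isogenous. For $\beta\le\alpha\le\psi(n)$ we have
$$f_3^{\psi(n)}j^\alpha(j')^\beta=f_0^\beta f_1^{\alpha-\beta}f_3^{\psi(n)-\alpha},$$
and similarly, with $f_2$, for $\alpha\le\beta$. Thus $F_n$ is a form of degree $\psi(n)$ in $f_0,\dots,f_3$ with the same coefficients as $\Phi_n$. In particular $F_n\in K[t]$, and by \S2.2,
\begin{equation}\label{Fn}
\deg F_n\le d\,\psi(n),\qquad h_1(F_n)\le\psi(n)(w+c_0\log2n).
\end{equation}
By Proposition \ref{degree} and \eqref{hiota}, for each $U\ge2$ there is a positive integer $N\lesssim_K(U\log U)^2$ such that
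\begin{equation}\label{capture}
h(\iota(t))\le U\text{ and }E_t,E'_t\text{ isogenous}\quad\Longrightarrow\quad F_n(t)=0\text{ for some }n\le N.
\end{equation}

\subsection{Proof of Theorem \ref{main}}
Let $L=\log H(\iota)+\log B\ge1$ and $U=4dL$. By \eqref{w} and \eqref{hiota}, every $t\in S(B)$ has $h(\iota(t))\le U$. Combining \eqref{capture}, \eqref{roots}, \eqref{Fn} and \eqref{w}, we get
$$\sum_{t\in S(B)}h(t)\le\sum_{n\le N}h_1(F_n)\le N^2(w+c_0\log2N)\lesssim_K(U\log U)^4(\log H(\iota)+\log U).$$
By \eqref{northcott}, all but $O_K(U)$ terms on the left exceed $\epsilon\log U$. Therefore
\begin{equation}\label{sharp}
|S(B)|\lesssim_K\bigl(dL\log(4dL)\bigr)^4\,(1+\log H(\iota)).
\end{equation}
Finally, $1+\log H(\iota)\le L$ and $\log(4dL)=O(\log(d+1)L^{1/4})$. Hence
$$|S(B)|\lesssim_Kd^4\log(d+1)^4L^6,$$
as required. \qed

\subsection{Proof of Theorem \ref{uniform}}
Take $U=2\log B$. By \eqref{capture} and \eqref{Fn},
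$$|S'(B)|\le\sum_{n\le N}\deg F_n\le dN^2\lesssim_Kd\,(\log B\log\log B)^4,$$
as required. \qed

\end{document}
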